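\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Separation of time-frequency components with different slopes beyond the coherence bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear and hyperbolic chirp transformations of Ricaud, Briolle and Clairet separate time-frequency ridges that share one slope. We study $K$ ridges with arbitrary slopes, whose parameters (chirp rate and initial frequency) are at mutual distance at least $\Delta$. Adding the pairwise interferences shows that the ridges are almost orthogonal when $\Delta\ge CK^{3/2}$, and this exponent is optimal if only bounds on the second derivative of the chirp law are known. We prove that $\Delta\ge CK^{3/2-1/131}$ is enough for linear chirps, in every configuration. An exponent smaller than $3/2$ is also obtained for each analytic chirp law with non-vanishing second derivative, which covers hyperbolic chirps. A separation of order $K$ is necessary for linear chirps, and is sufficient when the number of slopes is bounded.
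\end{abstract}

{\bf
Ridges with different slopes may cross, and each one then leaks into the chirp coefficients of the others. We show that these leaks cancel in part, wherever the ridges are placed. Repeated chirp filtering therefore recovers more components than the pairwise estimates allow.
}

\section{Introduction}

Ricaud, Briolle and Clairet~\cite{RBC}, building on the tomograms of~\cite{MV}, decompose a signal on an orthonormal basis of chirps indexed by an angle $\theta$. A ridge whose slope matches $\theta$ occupies a few adjacent coefficients and is extracted by keeping them. The method is fast, and it is stable for any number of ridges because the basis is orthogonal. This guarantee concerns a single angle. Ridges with different slopes need different bases, which are not orthogonal to each other.

Crossing components have since been treated with the chirplet transform~\cite{LHJC,CJLL,CW}. These works allow more general amplitudes and phases than we do. In~\cite{LHJC,CJLL} any two components must differ by some amount $\Delta$ in frequency or in chirp rate, and the interference is controlled one pair at a time. Related inequalities of Ingham type along curves are derived in~\cite{HJWW} from the decay of oscillatory integrals. For $K$ chirps, the best that pairwise bounds can give is a separation of order $K^{3/2}$ (Proposition~\ref{coh}). This is the coherence bound, and the argument is that of Hal\'asz and Montgomery~\cite{Mon}. We know of no better result for arbitrary configurations. Bourgain et al.~\cite{BDFKK} passed the analogous barrier for chirps over a finite field, using a specially constructed set of parameters.

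This paper has two aims. The first is to pass the exponent $3/2$ for all configurations of linear chirps (Theorem~\ref{main}), and to show that it cannot go below $1$ (Proposition~\ref{talbot}). The second is to treat hyperbolic chirps, through a result for analytic chirp laws (Theorem~\ref{analytic}). No argument that uses only the size of the curvature can give these results, because of the convex curves of Jarn\'ik~\cite{Jar} (Proposition~\ref{jarnik}). Such curves were used in a similar way by Iosevich and Rudnev~\cite{IR}.

The proof follows Vinogradov's method for bilinear sums~\cite[Ch.~8]{IK}. It uses the double large sieve of Bombieri and Iwaniec~\cite{BI}. Our parameters are arbitrary real numbers, so the mean values are estimated by decoupling, as in~\cite{BDG}, with the inequality of Guo and Zorin-Kranich~\cite{GZK}. Our contribution is to make this method work for the Gram matrix of chirps. For linear chirps this rests on an exact diagonal expansion of the phase, Eq.~\eqref{identity}.

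Section~\ref{transform} states the results and gives the examples that limit them. Section~\ref{proofs} proves the two theorems. Section~\ref{extraction} applies them to the extraction of ridges, and Section~\ref{conclusion} discusses what remains open.

\section{The chirp transformations with several angles}\label{transform}

We write $e(s)=e^{2\pi is}$, and $\|\cdot\|$ is the norm of $L^2(0,1)$. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants never depend on $K$, on $\Delta$ or on the position of the chirps.

\subsection{Linear chirps}
\subsubsection*{Definition}
For a real function $c$, the \emph{chirp law}, and $x=(\alpha,\beta)\in\R^2$, put
\[
\chi_x(t)=e(\alpha c(t)+\beta t),\qquad 0\le t\le1 .
\]
Linear chirps have $c(t)=t^2$. After rescaling $[0,T]$ to $[0,1]$, the basis of the linear chirp transformation (LCT) of~\cite{RBC} consists of the $\chi_x$ with $\alpha=-T^2/(4\pi\tan\theta)$ and $\beta\in\Z$.

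Fix an integer $W\ge0$. A \emph{ridge} centered at $x$ is a function $A\chi_x$, where $A(t)=\sum_{|n|\le W}a_ne(nt)$. It corresponds to a peak of the transform together with its neighboring coefficients. The points $x_1,\dots,x_K$ are \emph{$\Delta$-separated} if $|x_k-x_l|\ge\Delta$ for $k\ne l$. Given $0<\eta<1$, we ask for which $\Delta$ the inequality
\begin{equation}\label{riesz}
(1-\eta)\sum_{k=1}^K\|r_k\|^2\le\Big\|\sum_{k=1}^Kr_k\Big\|^2\le(1+\eta)\sum_{k=1}^K\|r_k\|^2
\end{equation}
holds for all ridges $r_k$ centered at $x_k$.

\subsubsection*{Properties}
We begin with the classical argument.

\begin{proposition}\label{coh}
Let $c\in C^2[0,1]$ with $c''\neq0$ everywhere, and suppose that the rates $\alpha_k$ take at most $J$ values. Then \eqref{riesz} holds if $\Delta\ge CK\min(J,\sqrt K)$. The constant $C$ depends only on $\eta$, $W$, $\max|c'|$ and $\min|c''|$.
\end{proposition}

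\begin{proof}
Van der Corput's lemma~\cite[Ch.~VIII]{St} gives $|\int_0^1\chi_x|\lesssim|x|^{-1/2}$. (Use the first derivative test if $|\beta|\ge2|\alpha|\max|c'|$, and the second derivative test otherwise.) The $n$-th nearest neighbor of $x_k$ is at distance $\gtrsim\Delta\max(\sqrt n,n/J)$. In the Gram matrix of the functions $e(nt)\chi_{x_k}(t)$, $|n|\le W$, the moduli of the off-diagonal entries of a row therefore add up to $\lesssim\Delta^{-1/2}\min(K^{3/4},\sqrt{JK})$. Gershgorin's theorem concludes.
\end{proof}

Our main result improves the exponent $3/2$, with no condition on the number of slopes.

\begin{theorem}\label{main}
Let $c(t)=t^2$. There is $C=C(\eta,W)$ such that \eqref{riesz} holds for all $\Delta$-separated points $x_1,\dots,x_K\in\R^2$ with
\[
\Delta\ge CK^{\frac32-\frac1{131}} .
\]
\end{theorem}

The separation must grow with $K$, even for two slopes. The example is a form of the Talbot effect, close to the Dirac comb of Donoho and Stark~\cite{DS}.

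\begin{proposition}\label{talbot}
Let $c(t)=t^2$, and let $\Delta,n,L$ be positive integers.
\begin{itemize}
\item[i)] There are $K=2n$ $\Delta$-separated points, with only two rates, and signs $a_k=\pm1$ such that $\|\sum a_k\chi_{x_k}\|^2\le(32\Delta/K)\sum|a_k|^2$.
\item[ii)] There are $K\le16L^2\Delta$ $\Delta$-separated points and $a\ne0$ such that $\|\sum a_k\chi_{x_k}\|^2\le4^{-L}K\sum|a_k|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
The grid $\Delta^2\Z\times\Delta\Z$ is $\Delta$-separated. Put $s=\Delta t$ and
\[
f(t)=\big(1-e(s^2)\big)\sum_{l=0}^{n-1}e(ls).
\]
Write $s=j+\xi$, with $j\in\{0,\dots,\Delta\}$ and $|\xi|\le1/2$. Since $s^2\equiv2j\xi+\xi^2\pmod 1$, the first factor has modulus at most $\min(2,5\pi\Delta|\xi|)$. The second has modulus at most $1/(2|\xi|)$. Hence $|f|\le\min(1/|\xi|,8\Delta)$. As $\xi$ is uniformly distributed, $\|f\|^2\le32\Delta$, which is i).

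Now take $n=8\Delta$. The function $(f/n)^L$ is bounded by $1$ and combines $K\le(L+1)Ln$ chirps of the grid. Replacing $e(s)$ by $1$ and $e(s^2)$ by $-1$ shows that its coefficients satisfy $\sum|a_k|\ge2^L$. So $\sum|a_k|^2\ge4^L/K$, which is ii).
\end{proof}

By Propositions~\ref{coh} and~\ref{talbot}, the separation needed with a fixed number $J\ge2$ of angles is exactly of order $K$.

\subsection{General and hyperbolic chirps}
\subsubsection*{Properties}

\begin{theorem}\label{analytic}
Let $c$ be real-analytic near $[0,1]$, with $c''\ne0$ on $[0,1]$. There are $\kappa=\kappa(c)>0$ and $C=C(c,\eta,W)$ such that \eqref{riesz} holds for all $\Delta$-separated points with $\Delta\ge CK^{3/2-\kappa}$.
\end{theorem}

In contrast, the exponent $3/2$ is optimal uniformly over the laws allowed in Proposition~\ref{coh}. This is seen by taking $L$ large and fixed, and $n\to\infty$, in the next statement.

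\begin{proposition}\label{jarnik}
For all positive integers $n,L$ there are a smooth law $c$, with $0\le c'\le2$ and $1/2\le c''\le4$, and $K=(Ln)^2$ points separated by $\Delta=4K^{3/2}/L^3$, such that $\|\sum_k\chi_{x_k}\|^2\gtrsim LK$.
\end{proposition}

\begin{proof}
We use Jarn\'ik's construction, with $\Delta=4n^3$. Let $s<s'$ be consecutive Farey fractions of order $n$ in $[0,1]$, with denominators $q,q'$. Then $g=s'-s\ge n^{-2}$, so there are $l\in(q/\Delta)\Z$ and $l'\in(q'/\Delta)\Z$ in $[g/4,g/2]$. On two successive intervals of lengths $l$ and $l'$, put
\[
c''=\frac{g\,l'}{l\,(l+l')}\qquad\text{and}\qquad c''=\frac{g\,l}{l'\,(l+l')}.
\]
Both values lie in $[1/2,4]$. If $c'$ starts at $s$, it ends at $s'$, and $c$ increases by $sl+s'l'\in\Delta^{-1}\Z$.

Join these pieces in order, starting from $c(0)=c'(0)=0$. Their total length is at most $1$, and we continue with $c''=1$. This gives $\gtrsim n^2$ junctions $t_j$, at least $1/(2n^2)$ apart, with $\Delta t_j\in\Z$ and $\Delta c(t_j)\in\Z$. Take the points $\Delta(i,i')$, $1\le i,i'\le Ln$. When $|t-t_j|\le1/(20\Delta Ln)$, all the phases are within $1/6$ of an integer, so $|\sum\chi_{x_k}(t)|\ge K/2$. Therefore $\|\sum\chi_{x_k}\|^2\gtrsim n^2K^2/(\Delta Ln)=LK/4$. Smoothing $c''$ changes this norm by as little as we wish.
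\end{proof}

\subsubsection*{Relation with the Lamperti transformation}
The hyperbolic chirp transformation of~\cite{RBC} uses the functions $t^{-1/2}e(\alpha c(t)+\beta\ln t)$. The inverse Lamperti map $g\mapsto e^{\tau/2}g(e^\tau)$, see~\cite{FBA,RBC}, is unitary and turns them into $e(\alpha c(e^\tau)+\beta\tau)$. Theorem~\ref{analytic} therefore holds for hyperbolic chirps on any interval $[T_1,T_2]\subset(0,\infty)$ on which $c$ is analytic and $(tc'(t))'\ne0$. The amplitudes are then trigonometric polynomials in $\ln t$. This includes the time-scale tomogram $c(t)=t$. For $c(t)=\frac12(\ln t)^2$, Theorem~\ref{main} gives the exponent $3/2-1/131$.

\section{Cancellation between the interferences}\label{proofs}

We prove Theorems~\ref{main} and~\ref{analytic} together. Below, $\varepsilon>0$ is arbitrarily small and constants may depend on it.

\subsection{Reduction to a bilinear sum}

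Let $\Omega\supset[0,1]$ be an open interval on which $c$ is analytic and $c''\ne0$. For $w\in C_c^\infty(\Omega)$ put $G_w(x)=\int w\chi_x\,dt$. We shall find $\kappa\in(0,1/2)$ and $\mu>0$, independent of $w$, such that
\begin{equation}\label{goal}
\Big|\sum_{k\ne l}a_kb_l\,G_w(x_k-x_l)\Big|\le C_w\Delta^{-\mu}\|a\|_2\|b\|_2
\qquad\text{if }\Delta\ge K^{3/2-\kappa}.
\end{equation}

This implies the theorems. Choose $w_-\le\mathbf 1_{[0,1]}\le w_+$ in $C_c^\infty(\Omega)$ with $\int(w_+-w_-)\le\eta/(4W+2)$, and expand $\int w_\pm|\sum r_k|^2$. Since $|r_k|^2\le(2W+1)\|r_k\|^2$ everywhere, each diagonal term differs from $\|r_k\|^2$ by at most $\frac\eta2\|r_k\|^2$. Apply \eqref{goal} to the weights $w_\pm(t)e(nt)$, $|n|\le2W$. The remaining terms contribute $O(\Delta^{-\mu})\sum\|r_k\|^2$, and \eqref{riesz} follows when $C$ is large.

For $s\in\Sigma=-c'(\Omega)$, define $t_s$ by $c'(t_s)=-s$, and put
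\[
H(s)=c(t_s)+st_s,\qquad h(\alpha,\beta)=\alpha H(\beta/\alpha).
\]
The function $h$ is analytic and homogeneous of degree one on the cone $\Gamma=\{\alpha\neq0,\ \beta/\alpha\in\Sigma\}$, and $H''(s)=-1/c''(t_s)\ne0$. For linear chirps, $h=-\beta^2/(4\alpha)$. The method of stationary phase~\cite[Ch.~VIII]{St} gives, for $|x|\ge1$,
\[
G_w(x)=|\alpha|^{-1/2}B_{\operatorname{sgn}\alpha}(\beta/\alpha)\,e(h(x))+O(|x|^{-3/2}).
\]
Here $B_\pm\in C_c^\infty(\Sigma)$, and the main term is zero outside $\Gamma$. The matrix of error terms has row and column sums $\lesssim\Delta^{-3/2}K^{1/4}\le\Delta^{-1}$, which is acceptable.

A dyadic partition of unity in $|\alpha|$ writes the main term as
\[
\sum_{R\in2^{\Z}}R^{-1/2}\,V(x/R)\,e(h(x)),\qquad V\in C_c^\infty(\Gamma).
\]
Only $R\gtrsim\Delta$ contributes to \eqref{goal}. For each $R$, tile the plane with squares of side $R$. Each square interacts with a bounded number of others, so it is enough to treat one pair of squares.

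\begin{proposition}\label{key}
There are an integer $m\ge8$ and $\gamma\in(0,1/8)$, depending only on $c$, with the following property. Let $R\gtrsim\Delta\ge1$, and let $X,Y$ be $\Delta$-separated subsets of two squares of side $R$. Put $M=\max(R/\Delta,R^{1/4})$ and $m'=m/(m-1)$. Then
\[
\Big|\sum_{x\in X}\sum_{y\in Y}a_xb_y\,V\Big(\frac{x-y}R\Big)e(h(x-y))\Big|\lesssim R^{-\gamma}M^{4/m}\|a\|_{m'}\|b\|_{m'} .
\]
For $c(t)=t^2$ one may take $m=22$ and any $\gamma<13/6776$.
\end{proposition}

Assume this for the moment. The sets $X,Y$ have $\lesssim\min(K,M^2)$ points. By H\"older's inequality, the part of the matrix at scale $R$ has norm on $\ell^2$
\[
\lesssim R^{-1/2-\gamma}M^{4/m}\min(K,M^2)^{1-2/m}.
\]
If $M=R^{1/4}$, this is at most $R^{-\gamma}$. Otherwise fix $0<\gamma'<\gamma$ and put $\tau=\frac14+\frac{\gamma'}2$. Since $2/m\le\tau\le1$, the bound is at most
\[
R^{-1/2-\gamma}(R/\Delta)^{2\tau}K^{1-\tau}=R^{\gamma'-\gamma}K^{1-\tau}\Delta^{-2\tau}.
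\]
Summing over dyadic $R\gtrsim\Delta$ gives \eqref{goal} with $\mu=\gamma-\gamma'$ and
\[
\kappa=\frac32-\frac{1-\tau}{2\tau}=\frac{4\gamma'}{1+2\gamma'} .
\]
For linear chirps we take $\gamma'=1/522<13/6776$, which gives $\kappa=1/131$.

It remains to prove Proposition~\ref{key}. It is trivial for bounded $R$, so we assume that $R$ is large.

\subsection{Two lemmas}

The first lemma is Vinogradov's double use of H\"older's inequality.

\begin{lemma}\label{holder}
Let $Z,Z'$ be finite sets, let $\Phi:Z\to\R^n$ and $\Phi':Z'\to\R^n$ have components $O(1)$, and let $\lambda_1,\dots,\lambda_n\in\R$. Put $\Lambda=\prod_f(1+|\lambda_f|)$. Let $\cN$ be the number of $(z_1,\dots,z_{2m})\in Z^{2m}$ with
\[
\Big|\sum_{l=1}^m\big(\Phi_f(z_l)-\Phi_f(z_{m+l})\big)\Big|\le\frac{C_0}{1+|\lambda_f|}\qquad(1\le f\le n),
\]
where $C_0$ is a large constant. Define $\cN'$ in the same way from $\Phi'$. Then
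\[
\Big|\sum_{z,z'}a_zb_{z'}\,e\Big(\sum_f\lambda_f\Phi_f(z)\Phi'_f(z')\Big)\Big|\lesssim(\Lambda\cN\cN')^{1/(2m^2)}\|a\|_{m'}\|b\|_{m'} .
\]
\end{lemma}

\begin{proof}
Write $[p,q]=\sum\lambda_fp_fq_f$. We use the double large sieve~\cite[Lemma~2.4]{BI} in the following form. For bounded families of vectors $p_i,q_j$ and coefficients of modulus at most one, a sum $\sum_{i,j}u_iv_j\,e([p_i,q_j])$ has squared modulus $\lesssim\Lambda N_pN_q$. Here $N_p$ counts the pairs $(i,i')$ with $|p_{i,f}-p_{i',f}|\le C_0/(1+|\lambda_f|)$ for all $f$, and $N_q$ is defined likewise.

Put $T(z')=\sum_za_z\,e([\Phi(z),\Phi'(z')])$. The sum to be estimated is at most $\|b\|_{m'}\|T\|_m$. With suitable unimodular $\vartheta_{z'}$,
\[
\|T\|_m^m=\sum_{z'}\vartheta_{z'}T(z')^m=\sum_{\mathbf z\in Z^m}a_{z_1}\cdots a_{z_m}U(\mathbf z)\le\|a\|_{m'}^m\|U\|_m,
\]
where $U(\mathbf z)=\sum_{z'}\vartheta_{z'}\,e([\Phi(z_1)+\dots+\Phi(z_m),\Phi'(z')])$. Expanding $\|U\|_m^m$ in the same way gives a sum over $Z^m\times Z'^m$ with unimodular coefficients. The double large sieve bounds it by $(\Lambda\cN\cN')^{1/2}$, up to a constant.
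\end{proof}

The second lemma estimates $\cN$ when the $\Phi_f$ are monomials in $z=(u,v)$. For positive integers $k_1,k_2,k$, call
\[
\cS(k_1,k_2,k)=\{u^iv^j:\ 0\le i\le k_1,\ 0\le j\le k_2,\ 1\le i+j\le k\}
\]
an \emph{admissible system}, and put $d(\cS)=\sum_{f\in\cS}\deg f$.

Let $I\subset[0,1]^2$ be a dyadic square with corner $z_I$ and side $\delta$. The substitution $z\mapsto z_I+\delta z$ induces an affine map on the vectors $(f(z))_{f\in\cS}$. Let $\mathcal U(I)$ be the image under this map of a fixed large cube centered at the origin. The main theorem of~\cite{GZK}, in dimension two, states the following. If $p\ge\max(2,d(\cS))$ and $F_I$ has Fourier support in $\mathcal U(I)$, then
\begin{equation}\label{dec}
\Big\|\sum_IF_I\Big\|_{L^p(\R^{\cS})}^p\lesssim\delta^{-2p+d(\cS)-\varepsilon}\,\operatorname*{avg}_I\|F_I\|_{L^p(\R^{\cS})}^p .
\end{equation}
The sum and the average are over the $\delta^{-2}$ squares of side $\delta$. The size of the cube affects only the constant.

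\begin{lemma}\label{count}
Let $\cD$ be a finite set of non-constant monomials that contains all the non-constant divisors of its elements, and put $\Phi(z)=(f(z))_{f\in\cD}$. Let $\sigma_f\ge1$ satisfy $\sigma_f\ge\sigma_g$ whenever $f$ divides $g$, and put $B=\prod_f[-1/\sigma_f,1/\sigma_f]$. Let $Z$ lie in a fixed bounded square and have $O(1)$ points in each square of side $1/N$.

Suppose that $1=\delta_0\ge\delta_1\ge\dots\ge\delta_q\ge1/N$, and that $\cS_1,\dots,\cS_q\subset\cD$ are admissible systems with
\[
d(\cS_r)\le2m,\qquad\sigma_f\ge\delta_r^{-\deg f}\quad(f\in\cS_r).
\]
Then the number of $(z_1,\dots,z_{2m})\in Z^{2m}$ for which $\sum_{l\le m}(\Phi(z_l)-\Phi(z_{m+l}))$ lies in a given translate of $B$ is
\[
\lesssim N^{4m+\varepsilon}\prod_{r=1}^q(\delta_r/\delta_{r-1})^{d(\cS_r)} .
\]
\end{lemma}

\begin{proof}
Under a bounded translation of $z$, a monomial becomes a bounded combination of its divisors. By the monotonicity of $\sigma$, the linear part of the induced map sends $B$ into a bounded multiple of $B$. After a translation and a fixed dilation, we may thus assume $Z\subset[0,1)^2$. At the cost of constants, we may also assume that the $\delta_r$ are powers of two.

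Let $\psi$ be a Schwartz function with $|\psi|\ge1$ on $[-1,1]^{\cD}$ and with Fourier support in that cube. Put $p=2m$ and
\[
F_I(\xi)=\psi\big((\xi_f/\sigma_f)_f\big)\sum_{z\in Z\cap I}e(\xi\cdot\Phi(z)).
\]
Norms are taken for the measure $d\xi/\prod\sigma_f$. Majorize the indicator function of the translate of $B$ by a Fej\'er kernel whose Fourier transform is supported in $\prod[-\sigma_f,\sigma_f]$. This shows that the number to be estimated is $\lesssim\|F_{[0,1)^2}\|_p^p$.

Let $I'$ have side $\delta_r$. The Fourier support of $F_{I'}$ is contained in $\Phi(I')+B$. Apply the affine map induced by $z\mapsto z-z_{I'}$. For $f\in\cS_r$, the coordinate $f$ of a point of this support becomes $O(\delta_r^{\deg f}+1/\sigma_f)=O(\delta_r^{\deg f})$. The projection of the support on $\R^{\cS_r}$ therefore lies in $\mathcal U(I')$.

Now let $I$ have side $\delta_{r-1}$. Fix the variables $\xi_f$ with $f\notin\cS_r$, rescale $I$ to the unit square, apply \eqref{dec}, and integrate in the fixed variables. We obtain
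\[
\|F_I\|_p^p\lesssim(\delta_{r-1}/\delta_r)^{2p-d(\cS_r)+\varepsilon}\max_{I'\subset I}\|F_{I'}\|_p^p .
\]
For a square of side $\delta_q$, the triangle inequality gives $\|F_I\|_p^p\lesssim(N\delta_q)^{2p}$. Multiplying these estimates proves the lemma.
\end{proof}

\subsubsection*{Localization}
In both cases below we choose a power $P$ of $R$, and cut the two squares into $O(P^2)$ cells $Q$ and $Q'$ of side $R/P$. Put $N=M/P$. When a cell is rescaled to unit size, its points are $1/N$-separated. Let $a_Q,b_{Q'}$ be the restrictions of $a,b$, and let $S_{QQ'}$ be the corresponding part of the sum in Proposition~\ref{key}.

We keep only the pairs on which $V((x-y)/R)$ is not identically zero. For these, $(x-y)/R$ stays in a fixed compact subset of $\Gamma$. For any set $\mathcal E$ of pairs, H\"older's inequality gives
\begin{equation}\label{pairs}
\sum_{(Q,Q')\in\mathcal E}\|a_Q\|_{m'}\|b_{Q'}\|_{m'}\le|\mathcal E|^{1/m}\|a\|_{m'}\|b\|_{m'} .
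\end{equation}

Two kinds of factors can be removed from $S_{QQ'}$. A unimodular factor that depends only on $x$, or only on $y$, is absorbed in $a$ or $b$. A smooth function of the rescaled variables, with bounded derivatives, is expanded in a Fourier series after a cutoff. Its coefficients have bounded $\ell^1$ norm, and each term is a product of factors of the first kind. In particular $V$ can be removed.

\subsection{The linear case}

Take $m=22$ and $P=R^{1/14}$, so that $N\ge P^{5/2}$. Let $x_Q,x_{Q'}$ be the centers of the cells. Put $(\alpha_0,\beta_0)=x_Q-x_{Q'}$ and $s=\beta_0/\alpha_0$. Then $|\alpha_0|\asymp R$ and $s=O(1)$. Write
\[
x=x_Q+\frac RP\,(p,\,q+sp),\qquad y=x_{Q'}+\frac RP\,(p',\,q'+sp').
\]
Since $\beta^2/\alpha=(\beta-s\alpha)^2/\alpha+2s\beta-s^2\alpha$, the phase $h(x-y)$ equals a linear function of $x-y$ plus
\[
\lambda\,\frac{(q-q')^2}{1+\rho(p-p')},\qquad\lambda=-\frac{R^2}{4P^2\alpha_0},\qquad\rho=\frac R{P\alpha_0}.
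\]
Here $|\lambda|\asymp P^{12}$ and $|\rho|\asymp P^{-1}$. Introduce the projective coordinates
\[
(u,v)=\frac{(p,q)}{1+\rho p},\qquad(u',v')=\frac{(p',q')}{1-\rho p'} .
\]
These changes of variables are uniformly smooth and bi-Lipschitz. They satisfy
\[
1+\rho(p-p')=(1+\rho p)(1-\rho p')(1+\rho^2uu'),
\]
together with $(1+\rho p)^{-1}=1-\rho u$ and $(1-\rho p')^{-1}=1+\rho u'$. Expanding $(q-q')^2$ gives the identity
\begin{equation}\label{identity}
\frac{(q-q')^2}{1+\rho(p-p')}=\frac{v^2}{1-\rho u}+\frac{v'^2}{1+\rho u'}+\frac{-2vv'+\rho v^2u'-\rho uv'^2}{1+\rho^2uu'} .
\end{equation}
The first two terms depend on one point each and are removed. In the last one, keep six terms of the geometric series of $(1+\rho^2uu')^{-1}$. Because $\lambda\rho^{12}=O(1)$, the remainder contributes a smooth factor with bounded derivatives, which is removed too. The phase that is left is
\[
\lambda\sum_{i=0}^5(-\rho^2)^i\Big(-2\,u^iv\cdot u'^iv'+\rho\,u^iv^2\cdot u'^{i+1}-\rho\,u^{i+1}\cdot u'^iv'^2\Big).
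\]
It has the form required in Lemma~\ref{holder}. On each side, the components are the eighteen monomials
\[
\cD=\{u^iv,\ u^iv^2,\ u^{i+1}:\ 0\le i\le5\}.
\]
On either side, the coefficient attached to $u^iv^j$ has size $\sigma_{u^iv^j}=P^{13-2i-j}$. Hence
\[
\Lambda\asymp P^{(12+10+8+6+4+2)+2(11+9+7+5+3+1)}=P^{114}.
\]

We apply Lemma~\ref{count} with $\cS_r=\cS(k_1,2,k)$ and $\delta_r=P^{-t_r}$, according to the following table.
\[
\begin{array}{c|cccccc}
r&1&2&3&4&5&6\\\hline
(k_1,k)&(5,5)&(4,5)&(4,4)&(3,4)&(3,3)&(2,3)\\
d(\cS_r)&44&39&29&25&17&14\\
t_r&3/5&4/5&5/4&3/2&7/3&5/2
\end{array}
\]
The condition $\sigma_f\ge\delta_r^{-\deg f}$ on $\cS_r$ amounts to $t_r\le(13-k-k_1)/k$, which holds in each column. We also have $d(\cS_r)\le2m$ and $\delta_6\ge1/N$. With $t_0=0$,
\[
\sum_rd(\cS_r)(t_r-t_{r-1})=\frac{132}5+\frac{39}5+\frac{261}{20}+\frac{25}4+\frac{85}6+\frac73=70 .
\]
Thus $\cN,\cN'\lesssim N^{4m}P^{-70}R^\varepsilon$. Since $2m^2=968$, Lemma~\ref{holder} gives
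\[
|S_{QQ'}|\lesssim R^\varepsilon N^{4/m}P^{(114-140)/968}\|a_Q\|_{m'}\|b_{Q'}\|_{m'} .
\]
We sum over the $O(P^4)$ pairs with \eqref{pairs}. As $NP=M$ and $P^{-26/968}=R^{-13/6776}$, Proposition~\ref{key} follows for linear chirps. This proves Theorem~\ref{main}.\qed

\subsection{The analytic case}

We replace \eqref{identity} by a non-degeneracy property of $h$. For $\partial=\partial_\alpha$ or $\partial=\partial_\beta$, put
\[
\cH=\det\big(\partial^{i+j}h\big)_{1\le i,j\le13}.
\]
We claim that, for at least one choice of $\partial$, the function $\cH$ is not identically zero on $\Gamma$.

Indeed, $\cH$ is the Wronskian of $\partial^2h,\dots,\partial^{14}h$ along the lines of direction $\partial$. If it vanishes, these analytic functions are linearly dependent on each segment of such a line. Then $\partial^2h$ solves a linear differential equation with constant coefficients, and extends to an entire function of the parameter of the line. Now
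\[
\partial_\beta^2h(1,s)=H''(s),\qquad\partial_\alpha^2h(\alpha,1)=\alpha^{-3}H''(1/\alpha).
\]
If both determinants vanished, there would be entire functions $E_1,E_2$ with $E_1=H''$ on $\Sigma$ and $E_1(s)=s^{-3}E_2(1/s)$ for all $s\neq0$. Liouville's theorem would give $H''=0$, a contradiction.

Fix a good choice of $\partial$. By homogeneity, $\cH(\alpha,\beta)=\alpha^{-169}\cH(1,\beta/\alpha)$. On a compact subinterval of $\Sigma$ containing all the relevant slopes in its interior, $\cH(1,\cdot)$ has finitely many zeros. Let $\nu\ge0$ bound their orders. Choose
\[
k=2(182+\nu),\qquad P=R^{1/k},\qquad\cD=\cS(k,k,k),\qquad m=d(\cD).
\]
Then $N\ge R^{1/5}$. Put $\omega=(x_Q-x_{Q'})/R$. Call the pair $(Q,Q')$ \emph{exceptional} if the slope $\omega_2/\omega_1$ is within $1/P$ of one of the zeros.

There are $O(P^3)$ exceptional pairs, because for each $Q$ the cell $Q'$ must meet one of boundedly many sectors of angle $O(1/P)$. For these pairs we use the trivial bound $|S_{QQ'}|\lesssim N^{4/m}\|a_Q\|_{m'}\|b_{Q'}\|_{m'}$. By \eqref{pairs}, together they contribute $\lesssim P^{-1/m}M^{4/m}\|a\|_{m'}\|b\|_{m'}$.

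For any other pair, $|\cH(\omega)|\gtrsim P^{-\nu}$. Write $x=x_Q+(R/P)z$ and $y=x_{Q'}+(R/P)z'$, so that
\[
h(x-y)=R\,h\big(\omega+(z-z')/P\big).
\]
Expand to total degree $k$. The remainder has bounded derivatives, since $R=P^k$. After removing it and the terms in $z$ or $z'$ alone, the phase is $\Phi(z)\cdot T\Phi(z')$, where $T$ is a real matrix of norm $O(R)$.

Consider the submatrix of $T$ indexed by the first thirteen powers of the coordinate corresponding to $\partial$. Its entries are $(-1)^jRP^{-i-j}\partial^{i+j}h(\omega)/(i!\,j!)$. Its determinant therefore has modulus
\[
\gtrsim R^{13}P^{-182-\nu}=R^{25/2}.
\]
The singular value decomposition of $T$ puts the phase in the form of Lemma~\ref{holder}, with rotated copies of $\Phi$ and with the singular values as the $\lambda_f$. A minor of order $13$ is at most the product of the $13$ largest singular values. Hence $\Lambda\gtrsim R^{25/2}$.

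Apply Lemma~\ref{count} with all $\sigma_f=R$, the systems $\cS(l,l,l)$ and the scales $R^{-1/l}$, for $l=k,k-1,\dots,5$. A monomial of degree $j$ contributes the factor $R^{-j/\max(j,5)}$ to the product in that lemma. Let $n=|\cD|$. Since $\sum_{j=1}^4(j+1)(1-j/5)=6$, each cube of side $1/R$ corresponds to $\lesssim N^{4m}R^{6-n+\varepsilon}$ tuples.

The rotated box that defines $\cN$ has all its sides $\gtrsim1/R$, so it is covered by $O(R^n/\Lambda)$ such cubes. The same holds for $\cN'$. Consequently
\[
\Lambda\cN\cN'\lesssim N^{8m}R^{12+\varepsilon}/\Lambda\lesssim N^{8m}R^{-1/2+\varepsilon}.
\]
Lemma~\ref{holder} and \eqref{pairs} now give Proposition~\ref{key} for any $\gamma<\min\big(\frac1{4m^2},\frac1{km}\big)$. This proves Theorem~\ref{analytic}.\qed

\section{Extraction of ridges with different slopes}\label{extraction}

Suppose that we observe $y=\sum_kr_k+g$, where $g\in L^2(0,1)$ is an arbitrary perturbation. Assume that the centers $x_k$ are known and satisfy the hypothesis of Theorem~\ref{main} or~\ref{analytic}.

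Let $\Pi_k$ be the orthogonal projection on the ridges centered at $x_k$. When $\beta_k\in\Z$, it is the filter of~\cite{RBC}: transform at the corresponding angle, keep $2W+1$ coefficients, and invert. Starting from $r_k^{(0)}=0$, iterate
\[
r_k^{(n+1)}=r_k^{(n)}+\Pi_k\Big(y-\sum_lr_l^{(n)}\Big).
\]
The first step is the original method, applied at each angle. For integer $\beta_k$, every step needs one direct and one inverse transformation per distinct angle.

Let $\Psi$ be the map $(r_k)_k\mapsto\sum r_k$ on the orthogonal direct sum of the ridge spaces. Inequality \eqref{riesz} says that $\|\mathrm{Id}-\Psi^*\Psi\|\le\eta$. The error $E_n=(r_k^{(n)}-r_k)_k$ satisfies $E_{n+1}=(\mathrm{Id}-\Psi^*\Psi)E_n+\Psi^*g$. Therefore
\[
\Big(\sum_k\|r_k^{(n)}-r_k\|^2\Big)^{1/2}\le\eta^n\Big(\sum_k\|r_k\|^2\Big)^{1/2}+\frac{\sqrt{1+\eta}}{1-\eta}\,\|g\| .
\]
The rate of convergence and the amplification of the noise are independent of $K$, even when the ridges cross.

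The active centers need not be known if they belong to a given finite $\Delta$-separated set, of any size and shape. Take $W=0$ and $\eta=1/2$. By Theorem~\ref{main}, the corresponding linear chirps have the restricted isometry property of order $2K$, with constant $1/2$, whenever
\[
K\le c_0\,\Delta^{262/391},
\]
where $c_0>0$ is absolute. Proposition~\ref{coh} gives only $K\le c_0\Delta^{2/3}$. Since $1/2<4/\sqrt{41}$, minimization of the $\ell^1$ norm recovers every $K$-term combination from noiseless data, and with error $O(\|g\|)$ from noisy data~\cite[Theorem~6.12]{FR}.

\section{Conclusion}\label{conclusion}

The stability of chirp filtering extends from one angle to arbitrarily many, provided that the separation grows with the number of components. For linear chirps, the smallest sufficient separation lies between constant multiples of $K$ and $K^{3/2-1/131}$. It is of order $K$ when the number of angles is fixed and at least two. The exponent $3/2$ is optimal for laws controlled only through their first two derivatives, but it is not optimal for any fixed analytic law.

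The exact exponent for linear chirps remains open. The gain $1/131$ is small and the constants inherited from decoupling are not computed, so Theorem~\ref{main} is an asymptotic statement and does not give a numerical design rule. It would also be useful to know whether $\kappa$ in Theorem~\ref{analytic} can be chosen independently of the law.

\end{document}
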